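\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmstar}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{Rk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mod}{\mathrm{M}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\ord}{ord}
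\DeclareMathOperator{\sw}{sw}

\title{Short Proofs of the Explicit Small Image Theorems\\ for Residual Modular Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peaucelle has shown that an explicit finite list of congruences decides whether a residual Galois representation of a newform is reducible, whatever the weight, level, character and residue characteristic. He has also bounded the primes at which this representation is reducible or dihedral. We give short proofs of these theorems, with bounds that never exceed the original ones. A divisibility between Euler factors takes care of the bad primes, a single identity replaces the case-by-case lifts of the theta operator, and the residue of a Dirichlet series replaces the formula for Eisenstein series at general cusps.
\end{abstract}

\section*{Introduction}

\subsection*{The setup}

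Throughout, $f=\sum a_nq^n$ is a newform of weight $k\geq2$, level $N\geq1$ and character $\eps$, and $\lambda$ is a prime of its coefficient field $K_f$, of residue characteristic $\ell$. We write $\rho$ for Deligne's $\lambda$-adic representation of $G_\Q$, with scalars extended to $\bar\Q_\ell$, and $\bar\rho$ for its semi-simplified reduction, with scalars extended to $\bar\F_\ell$. Ribet \cite{Ribet} proved that, if $f$ has no complex multiplication, only finitely many $\lambda$ fall into one of the following cases:
\begin{enumerate}
\item $\bar\rho$ is reducible;
\item the projective image of $\bar\rho$ is dihedral;
\item the projective image of $\bar\rho$ is $\mathfrak{A}_4$, $\mathfrak{S}_4$ or $\mathfrak{A}_5$.
\end{enumerate}
Billerey and Dieulefait \cite{BD} made this effective when $\eps$ is trivial. Peaucelle \cite{P} treated the first two cases for every $\eps$, and obtained as his main results two finite criteria for reducibility. For the third case he refers to \cite{BD}; see Remark \ref{exotic}.

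\subsection*{Statement of results}

We reprove the four theorems established in \cite{P}, without using any result of that paper. Put $\psi(N)=N\prod_{p\mid N}(1+1/p)$. The two bounds on $\ell$ are as follows; the first is smaller than the one in \cite{P}.

\begin{thmstar}[Theorem \ref{dihedral}]
Suppose that the projective image of $\bar\rho$ is dihedral. If $N=1$, then $\ell\leq k$ or $\ell\in\{2k-3,2k-1\}$. If $f$ has no complex multiplication, then
\[\ell\leq\max\left\{2k-1,\ N+1,\ \Big(2\big(k\psi(N)/12\big)^{\frac{k-1}{2}}\Big)^{[K_f:\Q]}\right\}.\]
\end{thmstar}

\begin{thmstar}[Theorem \ref{bound}]
Suppose that $\bar\rho$ is reducible, $\ell>k+1$ and $\ell\nmid N\varphi(N)$. Then there is a primitive character $\eta$ of conductor dividing $N$, with $\eta(-1)=(-1)^k$, such that $\ell$ divides the norm of one of the non-zero numbers $B_{k,\eta^{-1}}$ and $p^k-\eta(p)$, $p\mid N$.
\end{thmstar}

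Here are the two criteria, in the simplified form where the prime $2$ is not tested. Congruences are taken modulo a fixed place $\LL$ of $\bar\Q$ above $\lambda$, and $\bar\chi$ is the cyclotomic character modulo $\ell$. Consider primitive characters $\eps_1,\eps_2$ whose conductors satisfy $\cc_1\cc_2\mid N$, and integers $0\leq m_1\leq m_2\leq\ell-2$, such that $\bar\chi^{m_1+m_2}\bar\eps_1\bar\eps_2=\bar\chi^{k-1}\bar\eps$. We say that $f$ \emph{matches} $(\eps_1,\eps_2,m_1,m_2)$ at a prime $p$ if
\begin{equation}\label{match}\tag{$*$}
\begin{cases}
a_p\equiv p^{m_1}\eps_1(p)+p^{m_2}\eps_2(p) & \text{when } p\nmid N,\\
a_p\equiv 0,\ \ p^{m_1}\eps_1(p)\ \text{ or }\ p^{m_2}\eps_2(p) & \text{when } p\mid N.
\end{cases}
\end{equation}

\begin{thmstar}[Theorem \ref{first}]
Let $b=2$ if $\ell\mid 2N$, and $b=\ell+1$ otherwise. Then $\bar\rho$ is reducible if and only if $f$ matches some such quadruple at all the primes $p\nmid2\ell$ with
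\[p\leq\frac{\psi(4N)}{12}\Big(b+\max\big(k,\ m_2+(b-1)m_1+1\big)\Big).\]
In that case $\bar\rho\cong\bar\chi^{m_1}\bar\eps_1\oplus\bar\chi^{m_2}\bar\eps_2$.
\end{thmstar}

\begin{thmstar}[Theorem \ref{second}]
Let $\ell>k+1$ and $\ell\nmid N$. Then $\bar\rho$ is reducible if and only if $f$ matches some such quadruple $(\eps_1,\eps_2,0,k-1)$ at all the odd primes $p\leq k\psi(4N)/12$. In that case $\bar\rho\cong\bar\eps_1\oplus\bar\chi^{k-1}\bar\eps_2$.
\end{thmstar}

The overall plan is that of \cite{BD} and \cite{P}: one compares $f$ with an Eisenstein series or with a quadratic twist of itself. From \cite{P} we also keep the auxiliary prime $2$ and the estimate \eqref{level} for the level of the Eisenstein series. The proofs are shortened in four places.
\begin{enumerate}
\item In \cite{P}, the operator $\theta=q\,d/dq$ is lifted to characteristic zero by Rankin--Cohen brackets, with ten cases according to $\ell$ and $N$. If $\ell\nmid N$, no lift is needed, since the Sturm bound is a count of poles in characteristic $\ell$. If $\ell\mid N$, formula \eqref{lift} gives a lift for every $\ell$. Passing to an $\ell$-power of the forms then turns congruent characters into equal ones, and makes a form of weight one unnecessary for $\ell=2$.
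\item We read \eqref{match} as a divisibility between Euler factors. Its necessity follows at once, without a list of local representations, and the quotients of the Euler factors define the Eisenstein series.
\item For the Bernoulli bound, \cite{P} relies on the computation by Billerey and Menares \cite{BM} of constant terms at all cusps. After a twist only the cusp $0$ matters, and there the constant term is a residue.
\item In the dihedral case, we show that the twisted newform has level exactly $N$ and is congruent to $f$ at every index. Neither form has to be modified.
\end{enumerate}
Several ingredients have a longer history. Comparing conductors through the Swan conductor is due to Carayol \cite{Car89} and Livn\'e \cite{Livne}. Formula \eqref{lift} comes from Serre's observation that $E_2$ is an $\ell$-adic modular form \cite{Serre}. Sturm bounds for Katz forms occur in \cite{Edi06}, and bounds for forms of different weights in \cite{Kohnen,CKR}; the latter paper also uses the Eisenstein series of level $\ell$ congruent to $1$. The injectivity of $\theta$ is used as in \cite{BD}, and the twisting argument goes back to work on elliptic curves, see \cite{Kraus}.

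\subsection*{Organisation of the paper}

Sections \ref{sec_gal} and \ref{sec_mf} state the classical results that we quote. Section \ref{sec_sturm} proves the Sturm bound. The reducible case occupies Section \ref{sec_red} and the dihedral case Section \ref{sec_dih}. Section \ref{sec_num} contains an example.

\subsection*{General notations}

We view $\bar\Q$ inside $\C$. The words \emph{integral} and \emph{unit} refer to $\LL$, and a bar denotes reduction modulo $\LL$. Dirichlet characters are identified with characters of $G_\Q$ by means of arithmetic Frobenius elements, and equalities of characters are meant in this sense. Reduction is a conductor-preserving bijection from the characters of order prime to $\ell$ onto the characters with values in $\bar\F_\ell^\times$. We write $G_p\supset I_p$ for decomposition and inertia groups, and $\Mod_w(M,\nu)$ for the modular forms of weight $w$, level $M$ and character $\nu$. The operator $V_p$ substitutes $q^p$ for $q$; it maps $\Mod_w(M,\nu)$ into $\Mod_w(Mp,\nu)$. Finally, $\ord$ is the order of vanishing of a power series in $q$.

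\section{Background on modular Galois representations}\label{sec_gal}

The representation $\bar\rho$ is unramified outside $N\ell$, has determinant $\bar\chi^{k-1}\bar\eps$, and has trace $\bar a_p$ at $\Frob_p$ for $p\nmid N\ell$. By the theorems of Chebotarev and Brauer--Nesbitt, the determinant and almost all of these traces characterise it. For a prime $p$, put
\[P_p(X)=1-a_pX+\eps(p)p^{k-1}X^2,\qquad d_p=\deg P_p,\]
where $\eps(p)=0$ for $p\mid N$. Thus $\sum a_nn^{-s}=\prod_pP_p(p^{-s})^{-1}$.

\begin{prop}[{\cite[Theorem 4.6.17]{Miyake}}]\label{miyake}
Let $p\mid N$, and let $\cc$ be the conductor of $\eps$. If $v_p(N)\geq2$ and $v_p(N)>v_p(\cc)$, then $a_p=0$. Otherwise $|a_p|^2$ is $p^{k-1}$ or $p^{k-2}$.
\end{prop}

Consequently $v_p(N)+d_p\geq2$ for all $p$, and $\deg\bar P_p=d_p$ for $p\neq\ell$.

\begin{prop}[Carayol \cite{Car86}]\label{carayol}
For $p\neq\ell$, the polynomial $P_p$ is $\det(1-X\Frob_p)$ on the $I_p$-coinvariants of $\rho$, and $v_p(N)$ is the exponent of the Artin conductor of $\rho$ at $p$.
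\end{prop}

This exponent equals $2-d_p+\sw_p(\rho)$. Wild inertia at $p$ acts through a finite group of order prime to $\ell$, so the Swan conductor $\sw_p$ is unchanged by reduction. Hence
\begin{equation}\label{swan}
v_p(N)+d_p=2+\sw_p(\bar\rho)\qquad(p\neq\ell).
\end{equation}

\begin{prop}[Deligne, Fontaine; {\cite[Theorems 2.5 and 2.6]{Edi92}}]\label{DF}
Let $\ell\nmid N$ and $k\leq\ell+1$. The semi-simplification of $\bar\rho|_{I_\ell}$ is $\one\oplus\bar\chi^{k-1}$ or $\xi^{k-1}\oplus\xi^{\ell(k-1)}$, where $\xi$ is a fundamental character of level two. The ratio of the two characters has order $(\ell-1)/\gcd(\ell-1,k-1)$ or $(\ell+1)/\gcd(\ell+1,k-1)$ respectively.
\end{prop}

\begin{Rk}\label{exotic}
This disposes of the third case of the introduction, as in \cite{BD}. For $\ell\nmid N$, the order above is at most $4$ if the projective image is $\mathfrak{A}_4$ or $\mathfrak{S}_4$, whence $\ell\leq4k-3$. For $\mathfrak{A}_5$ it is at most $5$, whence $\ell\leq5k-4$; and again $\ell\leq4k-3$ if $k$ is even, since the order is then even for odd $\ell$. In \cite{P} the bound $4k-3$ is recalled without proof for $\mathfrak{A}_5$ and odd $k$ as well. The argument does not give this (the order can be $5$ for $k=3$, $\ell=11$), and we do not claim it.
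\end{Rk}

\section{Background on Eisenstein series and forms modulo $\ell$}\label{sec_mf}

\subsection{Eisenstein series and Bernoulli numbers}

Let $w\geq1$, and let $\eps_1,\eps_2$ be primitive of conductors $\cc_1,\cc_2$, with $\eps_1\eps_2(-1)=(-1)^w$. Put
\[E_w^{\eps_1,\eps_2}=a_0+\sum_{n\geq1}\Big(\sum_{d\mid n}\eps_1(n/d)\eps_2(d)d^{w-1}\Big)q^n,\]
where $a_0=-B_{w,\eps_1\eps_2}/2w$ if $\eps_1=\one$ or $(w,\eps_2)=(1,\one)$, and $a_0=0$ otherwise. This series lies in $\Mod_w(\cc_1\cc_2,\eps_1\eps_2)$, with the sole exception of $E_2:=E_2^{\one,\one}$ \cite[\S4.7]{Miyake}. For $E_2$ we have
\begin{equation}\label{E2}
E_2-pV_pE_2\in\Mod_2(p,\one),\qquad \theta g+2wE_2g\in\Mod_{w+2}(M,\nu)\quad\text{for }g\in\Mod_w(M,\nu),
\end{equation}
the second form being the Serre derivative of $g$ \cite[\S5.1]{Zagier}.

Let $\eta$ be primitive of conductor $\cc_0$, with Gauss sum $\tau(\eta)$, so that $|\tau(\eta)|^2=\cc_0$. From \cite[Chapter 4]{Washington} we take the formula $B_{w,\eta}=\cc_0^{w-1}\sum_{a=1}^{\cc_0}\eta(a)B_w(a/\cc_0)$ and, for $\eta(-1)=(-1)^w$ and $w\geq2$, the functional equation
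\begin{equation}\label{FE}
\frac{(w-1)!}{(2\pi i)^w}L(w,\eta)=\pm\frac{\tau(\eta)}{\cc_0^w}\,\frac{B_{w,\eta^{-1}}}{2w}\neq0 .
\end{equation}

\begin{lm}\label{bernoulli}
If $\ell\nmid2\cc_0$ and $w\leq\ell-1$, then $B_{w,\eta}/2w$ is integral at all places above $\ell$, unless $w=\ell-1$ and $\eta=\one$.
\end{lm}
\begin{proof}
By the von Staudt--Clausen theorem, the coefficients of the Bernoulli polynomial $B_w(X)$ are $\ell$-integral, except for the constant one when $w=\ell-1$. That coefficient is multiplied by $\sum_a\eta(a)$, which is zero for $\eta\neq\one$.
\end{proof}

\subsection{Modular forms modulo $\ell$}

\begin{prop}[Sturm \cite{Sturm}]\label{sturm}
If $g\in\Mod_w(M,\nu)$ has integral coefficients and $\bar g\neq0$, then $\ord\bar g\leq w\psi(M)/12$. Likewise $\ord g\leq w\psi(M)/12$ for every non-zero $g\in\Mod_w(M,\nu)$.
\end{prop}

One reduces to the case $\nu=\one$, treated by Sturm, by raising $g$ to the order of $\nu$ (Buzzard's trick). For levels prime to $\ell$ we also use Katz forms over $\bar\F_\ell$ on $\Gamma_1(M)$; see \cite[\S\S2--3]{Edi92} for the definitions, which apply to all $\ell$ and all such $M$.

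\begin{prop}[Katz \cite{Katz73,Katz77}]\label{katz}
Let $\ell\nmid M$.
\begin{enumerate}
\item A Katz form of given weight is determined by its $q$-expansion. A classical form $g$ with integral coefficients reduces to a Katz form $\bar g$. Its expansions at all cusps are integral, and they all reduce to zero if $\bar g=0$.
\item The Hasse invariant is a Katz form of weight $\ell-1$, trivial character and $q$-expansion $1$.
\item The operator $\theta$ sends Katz forms of weight $w$ to Katz forms of weight $w+\ell+1$ with the same level and character. It is injective for $1\leq w\leq\ell-2$.
\end{enumerate}
\end{prop}

\section{A preliminary result on modular forms}\label{sec_sturm}

\begin{prop}\label{theta}
Let $g\in\Mod_w(M,\nu)$ and $h\in\Mod_{w'}(M,\nu')$ have integral coefficients, and let $m,m'\geq0$ satisfy $\bar\chi^{w+2m}\bar\nu=\bar\chi^{w'+2m'}\bar\nu'$. Put $b=2$ if $\ell\mid M$, and $b=\ell+1$ otherwise. If the series $u=\theta^m\bar g-\theta^{m'}\bar h$ is non-zero, then
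\[\ord u\leq\frac{\psi(M)}{12}\,W,\qquad\text{where }W=\max(w+bm,\ w'+bm').\]
\end{prop}

\begin{proof}
\emph{Suppose that $\ell\nmid M$.} As $\nu$ and $\nu'$ are unramified at $\ell$, the hypothesis gives $w+bm\equiv w'+bm'\pmod{\ell-1}$ and $\bar\nu=\bar\nu'$. Multiplying one of the two terms by a power of the Hasse invariant, we see that $u$ is a Katz form of weight $W$ and character $\bar\nu$. If $n$ is the order of $\bar\nu$, then $u^{12n}/\Delta^{Wn}$ is a non-zero rational function on the curve $X_0(M)$ over $\bar\F_\ell$, regular outside the cusps. Its order at any cusp is at least that of $j^{Wn}$, and at $\infty$ it is larger by $12n\ord u$. Since $j$ has degree $\psi(M)$ and a principal divisor has degree zero, we get $12n\ord u\leq Wn\psi(M)$.

\emph{Suppose that $\ell\mid M$.} By \eqref{E2}, the series
\begin{equation}\label{lift}
(\theta g+2wE_2g)+\frac{2w}{\ell-1}(E_2-\ell V_\ell E_2)\,g=\theta g+\frac{2w\ell}{\ell-1}(E_2-V_\ell E_2)\,g
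\end{equation}
belongs to $\Mod_{w+2}(M,\nu)$. It reduces to $\theta\bar g$, because $E_2-V_\ell E_2\in\Z[[q]]$. Iterating this for $g$ and for $h$, we may assume that $m=m'=0$, and by symmetry that $W=w\geq w'$.

Choose a power $t\geq\ell$ of $\ell$ such that $\nu^t$ and $\nu'^t$ have order prime to $\ell$. Let $\omega$ be the lift of $\bar\chi$ of order prime to $\ell$, and put
\[A=\big(2\ell E_1^{\one,\omega^{-1}}\big)^t\quad\text{if $\ell$ is odd},\qquad A=\big(24(E_2-2V_2E_2)\big)^{t/2}\quad\text{if }\ell=2.\]
Then $A\in\Mod_t(\ell,\omega^{-t})$ and $\bar A=1$; for odd $\ell$ this is because $2\ell E_1^{\one,\omega^{-1}}$ has constant term $-\sum_{a=1}^{\ell-1}a\omega^{-1}(a)\equiv1$. The forms $g^t$ and $A^{w-w'}h^t$ have weight $tw$. Their characters are congruent and of order prime to $\ell$, hence equal. Their difference reduces to $\bar g^t-\bar h^t=u^t$, so Proposition \ref{sturm} gives $t\ord u\leq tw\psi(M)/12$.
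\end{proof}

\section{Reducible Galois representations}\label{sec_red}

\subsection{Euler factors and Eisenstein series}

\begin{df}
A \emph{candidate} is a quadruple $(\eps_1,\eps_2,m_1,m_2)$, where the $\eps_i$ are primitive characters of order prime to $\ell$ and of conductors $\cc_i$, such that
\[\cc_1\cc_2\mid N,\qquad 0\leq m_1\leq m_2\leq\ell-2,\qquad \bar\chi^{m_1+m_2}\bar\eps_1\bar\eps_2=\bar\chi^{k-1}\bar\eps.\]
We put $k'=m_2-m_1+1$ if $\ell$ is odd, and $k'=2$ if $\ell=2$.
\end{df}

The condition on the orders is harmless. Replacing $\eps_i$ by the primitive character of order prime to $\ell$ with the same reduction replaces $\cc_i$ by a divisor and preserves \eqref{match}.

We have $\eps_1\eps_2(-1)=(-1)^{k'}$: for odd $\ell$ evaluate the last condition at $-1$, and for $\ell=2$ note that characters of odd order are even. So the series $E=E_{k'}^{\eps_1,\eps_2}$ is defined. Its Euler polynomials are
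\[R_p(X)=\big(1-\eps_1(p)X\big)\big(1-p^{k'-1}\eps_2(p)X\big),\qquad e_p:=\deg R_p=\#\{i:p\nmid\cc_i\}.\]
For $p\neq\ell$, the inverse roots of $\bar R_p(p^{m_1}X)$ are the reductions of the non-zero $p^{m_i}\eps_i(p)$. If also $p\nmid N$, this polynomial has the same leading term as $\bar P_p$. Therefore, for $p\neq\ell$,
\begin{equation}\label{divides}
f\text{ matches at }p\iff\bar P_p(X)\text{ divides }\bar R_p(p^{m_1}X).
\end{equation}

\begin{lm}\label{necessary}
If $\bar\rho$ is reducible, then $\bar\rho\cong\bar\chi^{m_1}\bar\eps_1\oplus\bar\chi^{m_2}\bar\eps_2$ for a candidate with $\ell\nmid\cc_1\cc_2$ such that, for every $p\neq\ell$, the form $f$ matches at $p$ and $v_p(N/\cc_1\cc_2)\leq2$.
\end{lm}

\begin{proof}
A character $G_\Q\to\bar\F_\ell^\times$ is a power of $\bar\chi$ times a character unramified at $\ell$. This gives the decomposition, and all the conditions on a candidate except $\cc_1\cc_2\mid N$. Let $p\neq\ell$. The $I_p$-coinvariants of $\rho$ form an unramified quotient of $\rho|_{G_p}$, so their semi-simplified reduction consists of unramified summands of $\bar\rho|_{G_p}$. By Proposition \ref{carayol}, $\bar P_p(X)$ divides $\bar R_p(p^{m_1}X)$; in particular $d_p\leq e_p$. The definition of the Artin conductor of $\bar\rho$ gives $v_p(\cc_1\cc_2)+e_p=2+\sw_p(\bar\rho)$. Comparing with \eqref{swan}, we find $v_p(N)-v_p(\cc_1\cc_2)=e_p-d_p\in\{0,1,2\}$.
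\end{proof}

Now fix any candidate. We use a parameter $r\in\{1,4\}$ to record whether the prime $2$ is discarded. The value $r=4$ is always \emph{allowed}. The value $r=1$ is allowed except in the following cases:
\[\ell\mid\cc_1\cc_2;\qquad \ell=2\text{ and }\eps_1=\one;\qquad \eps_1=\eps_2=\one\text{ and }k'\in\{2,\ell-1\}.\]
When $r=1$ is allowed, $E$ is modular, and its coefficients are integral by Lemma \ref{bernoulli}. Fix an allowed $r$, and put
\[(f',N')=(f,N)\quad\text{if }r=1,\qquad (f',N')=\big(P_2(V_2)f,\ 2^{d_2}N\big)\quad\text{if }r=4.\]
Then $f'=\sum_{(n,r)=1}a_nq^n$ is a cusp form of level $N'$, and $N'\mid4N$.

Let $T$ be the set of primes $p\mid N$, $p\nmid r\ell$, at which $f$ matches. For $p\in T$, use \eqref{divides} to choose a product $Q_p$ of $e_p-d_p$ linear factors of $R_p$ with
\begin{equation}\label{Qp}
\bar P_p(X)\,\bar Q_p(p^{m_1}X)=\bar R_p(p^{m_1}X).
\end{equation}
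Put $Q_2=R_2$ if $r=4$, and $Q_p=1$ for all remaining primes. Define
\[E'=\prod_pQ_p(V_p)\,E.\]

\begin{lm}\label{Eprime}
The series $E'$ lies in $\Mod_{k'}(N',\eps_1\eps_2)$ and has integral coefficients; its constant term is $0$ if $r=4$. Moreover $a_n(f')\equiv n^{m_1}a_n(E')$ for every $n\geq1$ prime to $\ell$ such that $f$ matches at all the primes $p\mid n$, $p\nmid r$.
\end{lm}

\begin{proof}
The series $E'$ is modular of level $\cc_1\cc_2\prod p^{\deg Q_p}$. This includes the case $E=E_2$, where $r=4$ and $1-2X$ divides $Q_2$. The level divides $N'$ as soon as
\begin{equation}\label{level}
v_p(\cc_1\cc_2)+e_p\leq v_p(N)+d_p
\end{equation}
for $p\in T$ and for $p\mid r$. If $e_p\leq d_p$, this follows from $\cc_1\cc_2\mid N$. If $e_p=2$, the left side is $2$, and the right side is at least $2$. There remains the case $e_p=1$, $d_p=0$. Here $p\neq\ell$, since characters of odd order are unramified at $2$. Just one $\eps_i$ ramifies at $p$, so $v_p(\cc_1\cc_2)$ is the conductor exponent at $p$ of $\bar\eps_1\bar\eps_2$, and hence of $\bar\eps$. By Proposition \ref{miyake}, it is less than $v_p(N)$.

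The non-constant coefficients of $E'$ are algebraic integers, and $a_0(E')=a_0(E)\prod Q_p(1)$. If $r=1$, this is integral. If $r=4$, it is zero, because $a_0(E)\neq0$ forces $R_2(1)=0$.

Finally, $\sum_{n\geq1} a_n(E')n^{-s}$ has Euler factors $Q_p/R_p$. At $p\mid r$, the Euler factors of $E'$ and $f'$ are both $1$. At a prime $p\nmid r\ell$ where $f$ matches, \eqref{Qp} holds (with $Q_p=1$ if $p\nmid N$). This proves the congruence.
\end{proof}

\subsection{The two criteria}

\begin{thm}\label{first}
The following are equivalent.
\begin{enumerate}
\item $\bar\rho$ is reducible.
\item For some candidate and some allowed $r$, the form $f$ matches at every prime $p\nmid r\ell$ with
\[p\leq B:=\frac{\psi(N')}{12}\big(b+\max(k,\,k'+bm_1)\big),\qquad\text{where } b=\begin{cases}2&\text{if }\ell\mid N',\\ \ell+1&\text{otherwise}.\end{cases}\]
\end{enumerate}
If \textup{2} holds, then $\bar\rho\cong\bar\chi^{m_1}\bar\eps_1\oplus\bar\chi^{m_2}\bar\eps_2$. If \textup{1} holds, then \textup{2} holds for the candidate of Lemma \ref{necessary} and every allowed $r$.
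\end{thm}

\begin{proof}
Lemma \ref{necessary} shows that 1 implies 2. Assume 2, and let $u=\theta\bar{f'}-\theta^{m_1+1}\bar{E'}$. Its coefficients of index divisible by $\ell$ vanish, and so do the others up to $B$ by Lemma \ref{Eprime}. Since $k'\equiv m_2-m_1+1\pmod{\ell-1}$, we have $\bar\chi^{k+2}\bar\eps=\bar\chi^{k'+2(m_1+1)}\bar\eps_1\bar\eps_2$. Proposition \ref{theta} therefore gives $u=0$. Hence $a_p\equiv p^{m_1}\eps_1(p)+p^{m_2}\eps_2(p)$ for all $p\nmid2N\ell$. As the determinants agree, $\bar\rho\cong\bar\chi^{m_1}\bar\eps_1\oplus\bar\chi^{m_2}\bar\eps_2$.
\end{proof}

\begin{thm}\label{second}
Let $\ell>k+1$ and $\ell\nmid N$. The following are equivalent.
\begin{enumerate}
\item $\bar\rho$ is reducible.
\item For some candidate $(\eps_1,\eps_2,0,k-1)$ and some allowed $r$, the form $f$ matches at every prime $p\nmid r$ with $p\leq k\psi(N')/12$, and $C\equiv0$, where
\[C=\begin{cases}-\dfrac{B_{k,\eps_2}}{2k}\displaystyle\prod_{p\mid N}a_p\big(a_p-p^{k-1}\eps_2(p)\big)&\text{if }r=1\text{ and }\eps_1=\one,\\ 0&\text{otherwise}.\end{cases}\]
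\end{enumerate}
If \textup{2} holds, then $\bar\rho\cong\bar\eps_1\oplus\bar\chi^{k-1}\bar\eps_2$, and $\eps_1\eps_2=\eps$ provided $\ell\nmid\varphi(N)$. If \textup{1} holds, then \textup{2} holds for the candidate of Lemma \ref{necessary} and every allowed $r$, and $f$ matches at every prime.
\end{thm}

\begin{proof}
For a candidate $(\eps_1,\eps_2,0,k-1)$ we have $k'=k$ and $\bar\eps_1\bar\eps_2=\bar\eps$. If $\ell\nmid\varphi(N)$, then $\eps$ has order prime to $\ell$, so $\eps_1\eps_2=\eps$.

We first check that $C\equiv0$ if and only if $a_0(E')\equiv0$. Both numbers are zero unless $r=1$ and $\eps_1=\one$. In that case put $c_p=a_p(a_p-p^{k-1}\eps_2(p))$. For $p\in T$, either $1-X$ is the factor removed from $R_p$, and then $a_p\equiv1$ and $Q_p(1)\equiv c_p$; or $1-X$ divides $Q_p$, and then $Q_p(1)=0\equiv c_p$. For $p\mid N$ outside $T$, the number $c_p$ is a unit. So $C$ is congruent to a unit times $a_0(E')$.

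Assume 1, and take the candidate of Lemma \ref{necessary}. The characters $\bar\chi^{m_i}$ are equal to their $\ell$-th powers, whereas $\xi^{k-1}\neq\xi^{\ell(k-1)}$. So Proposition \ref{DF} gives $(m_1,m_2)=(0,k-1)$. By Lemma \ref{Eprime}, $\theta(\bar{f'}-\bar{E'})=0$, and $\theta$ is injective in weight $k\leq\ell-2$. Thus $\bar{f'}=\bar{E'}$. The coefficients of index $0$ and $\ell$ show that $C\equiv0$ and that $f$ matches at $\ell$ too.

Assume 2. If $f$ matches at $\ell$, then $\bar P_\ell=\bar R_\ell$, so the congruence of Lemma \ref{Eprime} extends to the indices divisible by $\ell$. Hence $f'$ and $E'$ have congruent coefficients for $0\leq n\leq k\psi(N')/12$. Proposition \ref{theta}, with $m=m'=0$, gives $\bar{f'}=\bar{E'}$, and we conclude as in Theorem \ref{first}.
\end{proof}

\begin{Rk}
These two theorems contain the criteria of \cite{P} in their precise form. The quadruples considered there are the candidates with $\ell\nmid\cc_1\cc_2$ and $v_p(N/\cc_1\cc_2)\leq2$ for $p\neq\ell$; the parameter $r$ is the least allowed one; and $N'$ is the same as here. The first criterion of \cite{P} has the bound $\frac{\psi(N')}{12}(a+b'+\max(k,k'+b'm_1))$ with $a\geq0$ and $b'\geq b$, where $b'=3$ if $\ell\mid N'$. The second has our bound, under the additional hypothesis $\ell\nmid\varphi(N)$. The choice $r=4$ gives the statements of our introduction, and those of the introduction of \cite{P}.
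\end{Rk}

\subsection{Bounding the reducible primes}

\begin{thm}\label{bound}
Suppose that $\bar\rho$ is reducible, $\ell>k+1$ and $\ell\nmid N\varphi(N)$. Let $(\eps_1,\eps_2,0,k-1)$ be the candidate of Lemma \ref{necessary}, and let $\eta$ be the primitive character attached to $\eps_1\eps_2^{-1}$, of conductor $\cc_0\mid N$. Then $\eta(-1)=(-1)^k$, and $\ell$ divides the norm of one of the following non-zero numbers, which are integral at all places above $\ell$:
\[B_{k,\eta^{-1}},\qquad p^k-\eta(p)\quad\text{with }p\mid N,\ p\nmid\cc_0 .\]
\end{thm}

\begin{proof}
The parity of $\eta$ is that of $\eps_1\eps_2=\eps$. By \eqref{FE} and Lemma \ref{bernoulli}, it is enough to prove that one of the numbers is $\equiv0$. If $N=1$, then $k\neq2$, so $r=1$ is allowed and Theorem \ref{second} gives $B_{k,\one}\equiv0$. Let $N>1$, and put
\[F=\sum_{(n,N)=1}\eps_2^{-1}(n)a_nq^n,\qquad G=\prod_{p\mid N}\big(1-\eta(p)V_p\big)\big(1-p^{k-1}V_p\big)E_k^{\eta,\one}.\]
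The series $F$ is a linear combination of the translates $f(z+a/N)$, so it is a cusp form on $\Gamma_1(N^2)$. The series $G$ is a modular form of level dividing $N^3$, even if $E_k^{\eta,\one}=E_2$. Its constant term at $\infty$ is zero, and its coefficients are $\sum_{d\mid n}\eta(n/d)d^{k-1}$ for $(n,N)=1$ and $0$ for other $n$. As $f$ matches at every $p\nmid N\ell$, we have $\theta(\bar F-\bar G)=0$. By Proposition \ref{katz}, $\bar F=\bar G$, and the constant term $c$ of $z^{-k}G(-1/z)$ satisfies $c\equiv0$.

As $y\to0$, the difference $G(iy)-i^kcy^{-k}$ is exponentially small. So $i^kc$ is the residue at $s=k$ of
\[\int_0^\infty G(iy)y^{s-1}\,dy=\frac{\Gamma(s)}{(2\pi)^s}\,L(s,\eta)\,\zeta(s-k+1)\prod_{p\mid N}\big(1-\eta(p)p^{-s}\big)\big(1-p^{k-1-s}\big).\]
Using \eqref{FE}, we obtain
\[c=\pm\frac{\tau(\eta)\,\varphi(N)}{2k\,\cc_0^k\,N}\cdot B_{k,\eta^{-1}}\prod_{p\mid N}\big(1-\eta(p)p^{-k}\big).\]
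The fraction is a unit, and the factors with $p\mid\cc_0$ are equal to $1$. The theorem follows.
\end{proof}

\section{Dihedral representations}\label{sec_dih}

Let $\ell$ be odd, and suppose that the projective image of $\bar\rho$ is dihedral. Its cyclic subgroup of index two defines a non-trivial quadratic character $\delta$ of $G_\Q$, unramified outside $N\ell$. An element with $\delta=-1$ has projective order two, and hence trace zero. Therefore
\begin{equation}\label{twist}
\bar\rho\otimes\delta\cong\bar\rho .
\end{equation}

\subsection{Local study of the twist}

\begin{lm}\label{at_l}
If $\ell\nmid N$, $\ell>k$ and $\ell\notin\{2k-3,2k-1\}$, then $\delta$ is unramified at $\ell$.
\end{lm}
\begin{proof}
Otherwise, by \eqref{twist}, multiplication by $\delta$ exchanges the two characters of Proposition \ref{DF}, and their ratio has order two. Then $\ell-1$ or $\ell+1$ divides $2(k-1)$. Being larger than $k-1$, it equals $2(k-1)$.
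\end{proof}

\begin{lm}\label{at_p}
Let $p$ be a prime with $\ell\nmid p(p^2-1)$. The polynomials $\det(1-X\Frob_p)$ on the $I_p$-coinvariants of $\rho$ and of $\rho\otimes\delta$ are congruent.
\end{lm}
\begin{proof}
This is clear if $\delta|_{G_p}$ is trivial, or if both spaces of coinvariants are zero. Otherwise, exchanging $\rho$ and $\rho\otimes\delta$ if necessary, $\rho|_{G_p}$ is an extension of an unramified character $\alpha$ by a character $\beta$. By \eqref{twist}, $\bar\beta=\bar\alpha\delta$. Since $p\not\equiv-1\pmod\ell$, the character $\delta|_{G_p}$ differs from $\bar\chi|_{G_p}$. So $\beta/\alpha$ is neither trivial nor cyclotomic, and $H^1(G_p,\beta/\alpha)=0$ by Tate's local duality and Euler characteristic formula. Thus $\rho|_{G_p}=\alpha\oplus\beta$ and $(\rho\otimes\delta)|_{G_p}=\beta\delta\oplus\alpha\delta$.

On inertia, a character of $G_p$ factors through $\Z_p^\times$, whose order is prime to $\ell$. It is therefore unramified if and only if its reduction is. Hence both polynomials reduce to the corresponding polynomial of $\bar\alpha\oplus\bar\beta$.
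\end{proof}

\subsection{Proof of the bound}

\begin{thm}\label{dihedral}
Suppose that the projective image of $\bar\rho$ is dihedral. If $N=1$, then $\ell\leq k$ or $\ell\in\{2k-3,2k-1\}$. If $f$ has no complex multiplication, then
\[\ell\leq\max\left\{2k-1,\ N+1,\ \Big(2\big(k\psi(N)/12\big)^{\frac{k-1}{2}}\Big)^{[K_f:\Q]}\right\}.\]
\end{thm}

\begin{proof}
Both claims hold for $\ell=2$, so let $\ell$ be odd. The first follows from Lemma \ref{at_l}, because $\delta$ must ramify somewhere. For the second, assume $\ell>\max(2k-1,N+1)$. Then $\ell>k+1$, the character $\delta$ is unramified outside $N$, and Lemma \ref{at_p} applies to every $p\mid N$.

Let $g$ be the newform attached to the twist of $f$ by $\delta$ \cite{AL}. It has weight $k$, character $\eps$, coefficients in $K_f$ and representation $\rho\otimes\delta$. A prime $p\nmid N$ does not divide its level, and satisfies $a_p(g)=\delta(p)a_p$. Since $f$ has no complex multiplication, $g\neq f$.

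The Euler polynomials of $f$ and $g$ are congruent at every $p\neq\ell$, by \eqref{twist} if $p\nmid N$ and by Lemma \ref{at_p} if $p\mid N$. In particular they have the same degree, and \eqref{swan} shows that $g$ has level $N$. Moreover $\theta(\bar f-\bar g)=0$, so $\bar f=\bar g$ by Proposition \ref{katz}.

The least index at which $f$ and $g$ differ is a prime $p$, as they are newforms of the same weight, level and character. Proposition \ref{sturm} gives $p\leq k\psi(N)/12$. If $p\nmid N$, then $a_p(g)=-a_p$, and we put $x=a_p$. If $p\mid N$, we put $x=a_p-a_p(g)$. In both cases $x$ is a non-zero element of $\lambda$. Its conjugates have absolute value at most $2p^{(k-1)/2}$, by Deligne's bound \cite{Deligne} in the first case and Proposition \ref{miyake} in the second. Hence $\ell\leq|N_{K_f/\Q}(x)|\leq(2p^{(k-1)/2})^{[K_f:\Q]}$.
\end{proof}

\begin{Rk}
For $N\geq2$, the bound of \cite{P} is
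\[\max\left\{2\Big(\tfrac{kN}{3}\,(2\log\log N+2.4)\Big)^{\frac{k-1}{2}},\ 5N^{k-1}\right\}^{[K_f:\Q]}.\]
It follows from Theorem \ref{dihedral}, since $\max(2k-1,N+1)\leq5N^{k-1}$ and $\psi(N)\leq N(2\log\log N+2.4)$. The last inequality is immediate for $N=2,3$. For $N\geq4$ it results from $\psi(N)\leq\sigma(N)$ and Robin's unconditional estimate $\sigma(N)/N<e^\gamma\log\log N+0.6483/\log\log N$ \cite[Th\'eor\`eme 2]{Robin}.
\end{Rk}

\section{A numerical example}\label{sec_num}

Let $f=q\prod_{n\geq1}(1-q^n)^8(1-q^{2n})^8=q-8q^2+12q^3+\cdots$ be the newform of weight $8$ and level $2$. We have $B_{8,\one}=-1/30$ and $2^8-1=3\cdot5\cdot17$. By Theorem \ref{bound}, the only prime $\ell>9$ at which $\bar\rho$ can be reducible is $17$. For $\ell=17$, apply Theorem \ref{second} to $(\one,\one,0,7)$ with $r=1$. The bound is $k\psi(2)/12=2$, and the single congruence $a_2=-8\equiv2^7\pmod{17}$ shows both that $f$ matches at $2$ and that $C\equiv0$. Hence $\bar\rho\cong\one\oplus\bar\chi^7$.

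Here $\cc_1\cc_2=1$, so in Theorem \ref{bound} one cannot restrict $p$ to the divisors of $\cc_1\cc_2$. That restriction appears in the body of the arXiv text of \cite{P}. The correct condition, $p\mid N$, is the one given in its introduction.

\end{document}
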